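# Hypergraph Categories from Their States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Spivak proved that objectwise-free hypergraph categories are equivalent to cospan-algebras, that is, to lax symmetric monoidal functors from labeled cospans to sets. We give a short, self-contained proof. It rests on the fact that a hypergraph functor is invertible once it is bijective on objects and on states, the morphisms out of the monoidal unit. We use this twice: to show that cospans form the free hypergraph category, and to show that a hypergraph category is recovered by freely adjoining its states to cospans.

# 1 Introduction

Consider two components $f\colon X\to Y$ and $g\colon Y\to Z$, wired in series. In a hypergraph category we may bend the input of each around to the output side, obtaining states $\widehat f\colon I\to XY$ and $\widehat g\colon I\to YZ$. The network then falls into two layers:
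$$f;g\;=\;\underbrace{(1_X\otimes\widehat f\otimes\widehat g)}_{\text{components}}\;;\;\underbrace{(\mathrm{cap}_X\otimes\mathrm{cap}_Y\otimes 1_Z)}_{\text{wiring}} .$$
The second layer records only which ports are joined, so it is described by a cospan of finite sets. This suggests that a hypergraph category is determined by its states and the action of cospans on them.

Fong and Spivak [FS19] made this a theorem. Earlier, Spivak, Schultz and Rupel [SSR17] had proved its analogue for traced and compact categories, describing the lax monoidal functors on any compact category by means of equipments of monoidal profunctors. Fong and Sarazola [FSa18] later related the theorem to decorated corelations. Beneath it lies the result of Lack [Lac04] and of Rosebrugh, Sabadini and Walters [RSW05] that cospans form the theory of special commutative Frobenius monoids. We give a proof that assumes none of these results.

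## 1.1 Components, wiring, and states

Given a cospan-algebra $A$, the proof in [FS19] takes $A(XY)$ as the set of morphisms $X\to Y$. Composition, identities, braidings and Frobenius maps are each encoded by a cospan, and each axiom becomes a calculation with cospans. An initial algebra is then used to identify the resulting action of cospans with the given one. To vary the labels, a factorization of hypergraph functors is used to build a fibration.

We instead keep the two layers apart: a morphism is an element of $A$ together with a piece of wiring. This shortens the argument in three ways.

- The construction works over any symmetric monoidal category, so it involves no calculation with cospans. The Frobenius structures and their axioms are simply inherited.
- Its universal property handles all changes of labels at once. No factorization system, fibration or initial algebra is needed.
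- The lemma that finishes the proof also reduces the freeness of cospans, for which [FS19] refers to [Lac04], to a short induction on states.

The tools have precedents. The construction in Section 4.2 is an instance of Hermida and Tennent's monoidal indeterminates [HT12], and a quotient of the construction Para of [FST19]. Inheriting Frobenius structures along an identity-on-objects functor is familiar from decorated cospans [Fon15]. Names of morphisms are standard in compact closed categories [KL80]. The induction in Section 3.2 is the usual spider argument (see [Kis12, §3.2]) restricted to states, and the link between spiders and Lack's theorem is noted in [DD16]. Our contribution is to arrange the proof so that both of its comparisons are made on states, where they are easy.

## 1.2 Statement of the main theorem

Let $\mathbf{Set}_{\mathsf{List}}$ be the Kleisli category of the list monad. Let $\mathbf{Hyp}_{\mathtt{OF}}$ be the category of objectwise-free hypergraph categories and strict hypergraph functors. Let $\mathbf{Hyp}_{\mathtt{OF}(\Lambda)}$ be the subcategory of those with label set $\Lambda$ and identity-on-objects functors.

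**Theorem 1.1** (Fong–Spivak). *Taking states defines an equivalence of categories over $\mathbf{Set}_{\mathsf{List}}$,*
$$\mathbf{Hyp}_{\mathtt{OF}}\;\simeq\;\mathbf{Cospan\text{-}Alg}=\int^{\Lambda\in\mathbf{Set}_{\mathsf{List}}}\mathbf{Lax}(\mathbf{Cospan}_\Lambda,\mathbf{Set}).$$
*It restricts to equivalences $\mathbf{Hyp}_{\mathtt{OF}(\Lambda)}\simeq\mathbf{Lax}(\mathbf{Cospan}_\Lambda,\mathbf{Set})$, natural in $\Lambda$.*

The introduction of [FS19] says "isomorphism" where its final theorem says "equivalence", and the strictness of functors is implicit there. In Section 4.4 we derive the isomorphism and show that strictness is necessary.

## 1.3 Plan of paper

Section 2 recalls the definitions. Section 3 shows that states detect isomorphisms and deduces that cospans are free. Section 4 passes from hypergraph categories to cospan-algebras and back, and proves the theorem.

## 1.4 Notation and terminology

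- We write $f;g$ for "$f$, then $g$", and $1$ for any identity.
- Apart from $(\mathbf{Set},\times)$, and until Section 4.4, monoidal categories are small, strict and symmetric. The unit is $I$, the braiding is $\sigma$, and $XY$ abbreviates $X\otimes Y$.
- A *strict functor* is a strict symmetric monoidal functor. We write $\mathtt{io}$ for identity-on-objects.
- A *permutation* is a morphism built from identities and braidings. A *state* of $X$ is a morphism $I\to X$.

# 2 Basic definitions

We recall hypergraph categories (§2.1) and cospan-algebras (§2.2).

## 2.1 Frobenius structures and hypergraph categories

**Definition 2.1.** A *Frobenius structure* on an object $X$ consists of a commutative monoid $(\mu,\eta)$ and a cocommutative comonoid $(\delta,\epsilon)$ on $X$, satisfying the Frobenius and special laws
$$(1\otimes\delta);(\mu\otimes1)=\mu;\delta=(\delta\otimes1);(1\otimes\mu),\qquad \delta;\mu=1 .$$
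In a *hypergraph category* every object has a chosen Frobenius structure. The four maps on $I$ are identities, and
$$\mu_{XY}=(1\otimes\sigma_{Y,X}\otimes1);(\mu_X\otimes\mu_Y),\qquad \eta_{XY}=\eta_X\otimes\eta_Y, \tag{1}$$
with the mirror-image equations for $\delta$ and $\epsilon$. A *hypergraph functor* is a strict functor that preserves $\mu,\eta,\delta,\epsilon$.

A hypergraph category is *objectwise-free* on a set $\Lambda$ of *labels* if it comes with an isomorphism between its monoid of objects and $\mathsf{List}(\Lambda)$. We treat this isomorphism as an identification.

**Remark 2.2.** We use two ways of specifying hypergraph structure.

(a) Suppose the monoid of objects is $\mathsf{List}(\Lambda)$. Then a Frobenius structure on each label extends uniquely to a hypergraph structure. Indeed, (1) forces each map on a list to be the product of the maps on its entries, with wires shuffled. Each axiom for the list is then the shuffled product of the axioms for its entries. For the same reason, a strict functor to a hypergraph category is a hypergraph functor once it preserves the structures on labels.

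(b) Suppose $J\colon\mathcal C\to\mathcal D$ is an $\mathtt{io}$ strict functor and $\mathcal C$ is a hypergraph category. The axioms are equations that $J$ preserves, so the images of the Frobenius structures make $\mathcal D$ a hypergraph category. A strict functor $F$ from $\mathcal D$ to a hypergraph category is then a hypergraph functor iff $J;F$ is.

## 2.2 Cospans and their algebras

Regard a list in $\Lambda$ as a finite set with labeled points. The category $\mathbf{Cospan}_\Lambda$ has these lists as objects. Its morphisms are isomorphism classes of cospans $X\to N\leftarrow Y$ of label-preserving functions. Composition is by pushout and the monoidal product is concatenation.

Each label carries the Frobenius structure whose four maps are the cospans with one-point apex. The axioms hold because both sides of each again have one-point apex. So $\mathbf{Cospan}_\Lambda$ is a hypergraph category.

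Given $f\colon\Lambda\to\mathsf{List}(\Lambda')$, replace every point labeled $l$ by the list $f(l)$, and let functions act blockwise. This preserves concatenation, braidings and the fold maps $XX\to X$. It also preserves pushouts, since it multiplies the set of points labeled $l$ by a fixed finite set. We obtain a hypergraph functor $\mathbf{Cospan}_f\colon\mathbf{Cospan}_\Lambda\to\mathbf{Cospan}_{\Lambda'}$, functorially in $f\in\mathbf{Set}_{\mathsf{List}}$.

For a lax symmetric monoidal functor $A\colon\mathcal C\to\mathbf{Set}$, we write $k(a)$ for $A(k)(a)$. We write the laxators as a unit $e\in A(I)$ and a product $a\cdot b\in A(PQ)$, for $a\in A(P)$ and $b\in A(Q)$. The axioms say that this product is associative and unital, and that
$$(k\otimes m)(a\cdot b)=k(a)\cdot m(b),\qquad \sigma(a\cdot b)=b\cdot a. \tag{2}$$

**Definition 2.3.** A *cospan-algebra* is a set $\Lambda$ with a lax symmetric monoidal functor $A\colon\mathbf{Cospan}_\Lambda\to\mathbf{Set}$. A morphism $(\Lambda,A)\to(\Lambda',A')$ is a function $f\colon\Lambda\to\mathsf{List}(\Lambda')$ with a monoidal natural transformation $A\Rightarrow\mathbf{Cospan}_f;A'$.

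The resulting category $\mathbf{Cospan\text{-}Alg}$ is by definition the Grothendieck construction in Theorem 1.1.

# 3 Two properties of hypergraph categories

We show that invertibility can be tested on states (§3.1), and apply the test to cospans (§3.2).

## 3.1 States detect isomorphisms

Put $\mathrm{cup}=\eta;\delta$ and $\mathrm{cap}=\mu;\epsilon$. The Frobenius and unit laws give
$$(1\otimes\mathrm{cup});(\mu\otimes1)=\delta=(\mathrm{cup}\otimes1);(1\otimes\mu). \tag{3}$$

**Lemma 3.1.** *A hypergraph functor $F\colon\mathcal H\to\mathcal H'$ is an isomorphism if it is bijective on objects and each map $\mathcal H(I,X)\to\mathcal H'(I,FX)$ is bijective.*

*Proof.* Composing the two halves of (3) with $\epsilon\otimes1$ and $1\otimes\epsilon$ respectively gives the zigzag identities
$$(1\otimes\mathrm{cup});(\mathrm{cap}\otimes1)=1=(\mathrm{cup}\otimes1);(1\otimes\mathrm{cap}).$$
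Hence $h\mapsto\widehat h=\mathrm{cup}_X;(1\otimes h)$ is a bijection $\mathcal H(X,Y)\to\mathcal H(I,XY)$, with inverse $s\mapsto(1\otimes s);(\mathrm{cap}_X\otimes1)$. The same holds in $\mathcal H'$, and $F\widehat h=\widehat{Fh}$. So $F$ is bijective on every homset. ∎

## 3.2 $\mathbf{Cospan}_\Lambda$ is free

**Proposition 3.2.** *For any hypergraph category $\mathcal H$, each function $\Lambda\to\operatorname{Ob}\mathcal H$ extends to a unique hypergraph functor $\mathbf{Cospan}_\Lambda\to\mathcal H$.*

*Proof.* Let $\mathcal F$ be the monoidal category with objects $\mathsf{List}(\Lambda)$ presented by a Frobenius structure on each label. Its morphisms are terms in generators $\mu_l,\eta_l,\delta_l,\epsilon_l$, modulo the axioms of strict symmetric monoidal categories and of Frobenius structures. By Remark 2.2(a), $\mathcal F$ is a hypergraph category with the stated universal property. In particular there is an $\mathtt{io}$ hypergraph functor $K\colon\mathcal F\to\mathbf{Cospan}_\Lambda$. By Lemma 3.1, it suffices to show that $K$ is bijective on states.

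For a label $l$, define $\delta^n\colon l\to l^n$ by $\delta^0=\epsilon$ and $\delta^{n+1}=\delta;(1\otimes\delta^n)$, so that $\delta^1=1$ and $\delta^2=\delta$. The *spider with $n$ legs* is the state $s_l^n=\eta;\delta^n$. The laws of a cocommutative comonoid give:

> (S) Permuting the legs of a spider leaves it unchanged, and applying $\delta^n$ to one leg of $s^{m+1}$ yields $s^{m+n}$.

Call a state a *web* if it has the form $(s^{n_1}_{l_1}\otimes\cdots\otimes s^{n_r}_{l_r});\pi$, with $r\ge0$ and $\pi$ a permutation. Up to a change of $\pi$, we may list the spiders of a web in any order, by naturality of $\sigma$.

*Every state of $\mathcal F$ is a web.* The state $1_I$ is a web. Every morphism of $\mathcal F$ is a composite of permutations and morphisms $1\otimes g$, with $g$ a generator. So it is enough to check that applying a generator to a web gives a web. The generator $\eta$ adds a spider $s^1$, and $\delta$ and $\epsilon$ are covered by (S). For $\mu$ there are two cases.

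- Its inputs are legs of one spider. By (S), we may write this spider as $s^{n+2}=s^{n+1};(1\otimes\delta)$, with $\mu$ applied to the outputs of $\delta$. The special law leaves $s^{n+1}$.
- Its inputs are legs of different spiders. By (S), we may assume it meets the first leg of the second spider, $s^{n+1}=\mathrm{cup};(1\otimes\delta^n)$. By (3),
$$(1_l\otimes s^{n+1});(\mu\otimes1)=\delta;(1\otimes\delta^n)=\delta^{n+1}.$$
Thus the second spider disappears and $\delta^{n+1}$ is applied to a leg of the first. By (S) the result is a spider.

*Webs correspond to cospans.* The functor $K$ sends a web on $X$ to the cospan $\varnothing\to[l_1,\dots,l_r]\leftarrow X$ that maps each point of $X$ to the spider it is attached to. Every cospan $\varnothing\to N\leftarrow X$ arises in this way, by taking one spider, possibly legless, for each point of $N$. If two webs give isomorphic cospans, they differ only in the order of their spiders and the order of the legs on each. They are therefore equal, by naturality of $\sigma$ and (S). ∎

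# 4 Hypergraph categories and their states are equivalent

We construct the functor of states (§4.1), reverse it on objects (§4.2), and prove the theorem (§4.3). We close with remarks on its formulation (§4.4).

## 4.1 From hypergraph categories to states

Any strict functor $G\colon\mathcal C\to\mathcal D$ gives a lax symmetric monoidal functor
$$\mathsf{St}(G)=\mathcal D(I,G-)\colon\mathcal C\to\mathbf{Set},\qquad e=1_I,\quad a\cdot b=a\otimes b .$$
If $\mathcal H$ is objectwise-free on $\Lambda$, Proposition 3.2 gives a unique $\mathtt{io}$ hypergraph functor $\mathsf{Frob}_{\mathcal H}\colon\mathbf{Cospan}_\Lambda\to\mathcal H$. Put $A_{\mathcal H}=\mathsf{St}(\mathsf{Frob}_{\mathcal H})$.

A morphism $F\colon\mathcal H\to\mathcal H'$ of $\mathbf{Hyp}_{\mathtt{OF}}$ restricts on labels to a function $f\colon\Lambda\to\mathsf{List}(\Lambda')$. Uniqueness in Proposition 3.2 gives
$$\mathsf{Frob}_{\mathcal H};F=\mathbf{Cospan}_f;\mathsf{Frob}_{\mathcal H'}. \tag{4}$$
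So applying $F$ to states is a monoidal natural transformation $A_{\mathcal H}\Rightarrow\mathbf{Cospan}_f;A_{\mathcal H'}$. Together with $f$, it forms a morphism $A_F$ of cospan-algebras. This defines a functor over $\mathbf{Set}_{\mathsf{List}}$,
$$A_-\colon\mathbf{Hyp}_{\mathtt{OF}}\to\mathbf{Cospan\text{-}Alg}.$$

## 4.2 From states to hypergraph categories

This subsection uses neither cospans nor Frobenius structures. Fix any monoidal category $\mathcal C$ and any lax symmetric monoidal functor $A\colon\mathcal C\to\mathbf{Set}$.

**Proposition 4.1.** *There are a monoidal category $\mathcal C[A]$, an $\mathtt{io}$ strict functor $J\colon\mathcal C\to\mathcal C[A]$, and a monoidal natural isomorphism $\iota\colon A\Rightarrow\mathsf{St}(J)$ with the following property. For every strict functor $G\colon\mathcal C\to\mathcal D$ and monoidal natural transformation $\alpha\colon A\Rightarrow\mathsf{St}(G)$, there is a unique strict functor $F\colon\mathcal C[A]\to\mathcal D$ with $J;F=G$ and $F(\iota a)=\alpha a$ for all $a$.*

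We first build the category. It has the objects of $\mathcal C$. A morphism $X\to Y$ is a class $[a,c]$ of pairs
$$a\in A(P),\qquad c\colon PX\to Y,$$
where the *parameter* $P$ is any object of $\mathcal C$. Think of $a$ as plugged into the input $P$ of $c$. The equivalence relation is generated by *sliding*:
$$[k(a),\,c]=[a,\,(k\otimes1_X);c]\qquad\text{for }k\colon P'\to P,\ a\in A(P'). \tag{5}$$
For $b\in A(Q)$, define
$$\begin{aligned}
[a,c];[b,d]&=[\,b\cdot a,\ (1_Q\otimes c);d\,] &&\text{for }d\colon QY\to Z,\\
[a,c]\otimes[b,d]&=[\,a\cdot b,\ (1_P\otimes\sigma_{Q,X}\otimes1_W);(c\otimes d)\,] &&\text{for }d\colon QW\to Z.
\end{aligned}$$
Put $Jc=[e,c]$, and take as identities and braidings the images under $J$ of those of $\mathcal C$.

**Lemma 4.2.** *These data make $\mathcal C[A]$ a strict symmetric monoidal category and $J$ a strict functor.*

*Proof.* Each operation composes or juxtaposes the string diagrams $c$ and $d$ in $\mathcal C$, gathers their parameter wires at the front, and multiplies the elements in the order of those wires.

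Both operations respect (5). By the first equation of (2), sliding $k$ in the first argument amounts to sliding $1_Q\otimes k$ in the composite, or $k\otimes1_Q$ in the product. The second argument is treated in the same way.

The unit and associativity laws already hold for pairs. The unit laws hold because $e$ is a unit and has parameter $I$. For associativity, take pairs $(a_i,c_i)$ with parameters $P_i$ and domains $X_i$. Both bracketings of their composite give
$$\big(a_3\cdot a_2\cdot a_1,\ (1_{P_3P_2}\otimes c_1);(1_{P_3}\otimes c_2);c_3\big).$$
Both bracketings of their product give $\big(a_1\cdot a_2\cdot a_3,\ \pi;(c_1\otimes c_2\otimes c_3)\big)$, where $\pi$ is the shuffle $P_1P_2P_3X_1X_2X_3\to P_1X_1P_2X_2P_3X_3$.

Since $e\cdot e=e$, the map $J$ preserves both operations. So every axiom that involves only identities and braidings is inherited from $\mathcal C$.

There remain interchange and the naturality of the braiding. Let $u,v,u',v'$ have elements $a,b,a',b'$ and parameters $P,Q,P',Q'$.

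- The morphisms $(u;v)\otimes(u';v')$ and $(u\otimes u');(v\otimes v')$ have the same diagram in $\mathcal C$, except for the order of the parameter wires. Their elements are $b\cdot a\cdot b'\cdot a'$ and $b\cdot b'\cdot a\cdot a'$. By (2), sliding $1_Q\otimes\sigma_{P,Q'}\otimes1_{P'}$ identifies them.
- Likewise $(u\otimes u');J\sigma$ and $J\sigma;(u'\otimes u)$ have the same diagram except for that order, with elements $a\cdot a'$ and $a'\cdot a$. Sliding $\sigma_{P,P'}$ identifies them. ∎

*Proof of Proposition 4.1.* For $a\in A(Y)$, put $\iota a=[a,1_Y]\colon I\to Y$. The assignment $[a,c]\mapsto c(a)$ on states respects (5), because $A$ is a functor. It is inverse to $\iota$, because $[c(a),1]=[a,c]$. The definitions give
$$\iota a;Jc=\iota(c(a)),\qquad \iota a\otimes\iota b=\iota(a\cdot b),\qquad \iota e=1_I,$$
so $\iota$ is a monoidal natural isomorphism.

Every morphism factors as $[a,c]=(\iota a\otimes1);Jc$. So the only candidate for $F$ agrees with $G$ on objects and has
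$$F[a,c]=(\alpha a\otimes1);Gc .$$
This respects (5) by naturality of $\alpha$. It satisfies $F(\iota a)=\alpha a$. Since $\alpha e=1_I$, it also satisfies $F(Jc)=Gc$, and so preserves identities and braidings. Finally, since $\alpha$ preserves products,
$$\begin{aligned}
F([a,c];[b,d])&=(\alpha b\otimes\alpha a\otimes1);(1\otimes Gc);Gd=F[a,c];F[b,d],\\
F([a,c]\otimes[b,d])&=(\alpha a\otimes\alpha b\otimes1\otimes1);(1\otimes\sigma\otimes1);(Gc\otimes Gd)=F[a,c]\otimes F[b,d],
\end{aligned}$$
by interchange and naturality of $\sigma$ in $\mathcal D$. ∎

## 4.3 The equivalence

*Proof of Theorem 1.1.* Given a cospan-algebra $(\Lambda,A)$, let $\mathcal H_A=\mathbf{Cospan}_\Lambda[A]$, with the hypergraph structure inherited along $J$ as in Remark 2.2(b). Then $J=\mathsf{Frob}_{\mathcal H_A}$, so $\iota$ is an isomorphism $A\cong A_{\mathcal H_A}$. Thus $A_-$ is essentially surjective.

Let $\mathcal H'$ be objectwise-free on $\Lambda'$, and let $f\colon\Lambda\to\mathsf{List}(\Lambda')$. By (4) and Remark 2.2(b), the hypergraph functors $F\colon\mathcal H_A\to\mathcal H'$ that restrict to $f$ are exactly the strict functors with $J;F=\mathbf{Cospan}_f;\mathsf{Frob}_{\mathcal H'}$. By Proposition 4.1, these correspond to the monoidal natural transformations $A\Rightarrow\mathbf{Cospan}_f;A_{\mathcal H'}$. Letting $f$ vary, we obtain a bijection
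$$\mathbf{Hyp}_{\mathtt{OF}}(\mathcal H_A,\mathcal H')\to\mathbf{Cospan\text{-}Alg}(A,A_{\mathcal H'}),\qquad F\mapsto\iota;A_F. \tag{6}$$
As $\iota$ is invertible, $A_-$ is bijective on each homset whose domain has the form $\mathcal H_A$.

Every $\mathcal H$ is isomorphic to an object of this form. Indeed, under (6) the identity of $A_{\mathcal H}$ corresponds to an $\mathtt{io}$ hypergraph functor $E\colon\mathcal H_{A_{\mathcal H}}\to\mathcal H$ with $\iota;A_E=1$. So $E$ is bijective on states, and is an isomorphism by Lemma 3.1. Hence $A_-$ is fully faithful, and so an equivalence.

Both $\iota$ and $E$ lie over the identity of $\Lambda$, so the equivalence restricts to each fiber. For naturality, recall that the reindexing $f^*\mathcal H'$ has objects $\mathsf{List}(\Lambda)$ and homsets $\mathcal H'(fX,fY)$, with all structure taken from $\mathcal H'$. The hypergraph functor $f^*\mathcal H'\to\mathcal H'$ is the identity on homsets. So (4) gives $A_{f^*\mathcal H'}=\mathbf{Cospan}_f;A_{\mathcal H'}$, and the same identification holds for $\mathtt{io}$ functors. ∎

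Names give $\mathcal H_A(X,Y)\cong\mathcal H_A(I,XY)\cong A(XY)$, which recovers the homsets used in [FS19].

## 4.4 Remarks on the statement

The proof is complete. These remarks reconcile Theorem 1.1 with the wording of [FS19].

**Remark 4.3** (Isomorphism). With choice, the equivalence can be replaced by an isomorphism of categories. Let the small sets be those of a Grothendieck universe $\mathcal U$. In each fiber, on either side, every isomorphism class has cardinality $|\mathcal U|$. It has at most this many members since they are small, and at least this many since we can rename $1_I$, or $e$, as any unused element of $\mathcal U$.

So we may choose a bijection $\Phi$ from the objects of $\mathbf{Hyp}_{\mathtt{OF}}$ to those of $\mathbf{Cospan\text{-}Alg}$, with isomorphisms $A_{\mathcal H}\cong\Phi\mathcal H$ in the fibers. Conjugating $A_-$ by these gives a functor over $\mathbf{Set}_{\mathsf{List}}$ that is fully faithful and bijective on objects.

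**Remark 4.4** (Strong functors). In [FS19], a hypergraph functor is defined as a strong symmetric monoidal functor that carries the Frobenius structure of $X$ to that of $FX$. The functor to $\mathbf{Set}_{\mathsf{List}}$ used there requires strictness, however, and without it the theorem fails.

To see this, let $\mathcal T$ have one label and exactly one morphism between any two objects. Every function $\operatorname{Ob}\mathcal H\to\operatorname{Ob}\mathcal T$ underlies a strong hypergraph functor, so with strong functors no $\mathcal H$ is initial. But $\mathbf{Cospan\text{-}Alg}$ has the initial object $(\varnothing,\{e\})$.

Up to isomorphism, strictness loses nothing. Let $F$ be a strong hypergraph functor between objectwise-free hypergraph categories. Put $F'[l_1,\dots,l_n]=Fl_1\cdots Fl_n$, let $\varphi_X\colon F'X\to FX$ be the coherence isomorphism, and put $F'h=\varphi_X;Fh;\varphi_Y^{-1}$. Then $F'$ is strict and monoidally isomorphic to $F$. It preserves the structures on labels, so it is a hypergraph functor by Remark 2.2(a).

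**Remark 4.5** (Non-strict categories). The companion coherence theorem of [FS19] says that every hypergraph category $\mathcal H$, strict or not, is equivalent to an objectwise-free one. We have not used it, and we recall the standard argument only for completeness.

Mac Lane's strictification [Mac98, Theorem XI.3.1], with the braiding transported, gives a strict category on $\mathsf{List}(\operatorname{Ob}\mathcal H)$. Multiplying out lists is a strong symmetric monoidal equivalence from it to $\mathcal H$, with section $x\mapsto[x]$. By (1) and the condition on $I$, the associators and unitors of $\mathcal H$ preserve Frobenius structures. Pulling these structures back along the equivalence therefore gives a hypergraph structure, for which the equivalence and its section are strong hypergraph functors.
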